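\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\def\dd{\hbox{-}}

\title{Even-hole-free graphs without diamonds have\\ bounded tree-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em even-hole-free} if none of its induced cycles has even length. The {\em diamond} is $K_4$ with one edge removed. The {\em tree-independence number} of a graph is the least $k$ such that the graph has a tree-decomposition in which no bag includes a stable set of size more than $k$.

Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c conjectured that even-hole-free graphs with no induced diamond have bounded tree-independence number. We prove this. More generally, we show that even-hole-free graphs with no induced $K_{1,1,t}$ have tree-independence number $O(t^2)$.
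\end{abstract}

\section{Introduction}

Our graphs are finite, with no loops or parallel edges. A {\em hole} is an induced cycle with four or more vertices, and a graph is {\em even-hole-free} if all its holes have odd length. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. For $X\subseteq V(G)$, we write $\alpha(X)$ for the largest size of a stable subset of $X$, and $\omega(G)$ is the largest size of a clique of $G$.

A {\em tree-decomposition} of $G$ is a tree $T$ with a {\em bag} $X_s\subseteq V(G)$ for each $s\in V(T)$, such that each edge of $G$ has both ends in some bag, and for each $v\in V(G)$ the set $\{s:v\in X_s\}$ induces a non-null subtree of $T$. The {\em tree-independence number} of $G$ is the minimum of $\max_s\alpha(X_s)$ over all tree-decompositions~\cite{DMS,Yolov}. Unlike treewidth, it can be small in the presence of large cliques.

The {\em book} $K_{1,1,t}$ consists of two adjacent vertices and $t$ pairwise nonadjacent common neighbours of them. The book $K_{1,1,2}$ is the {\em diamond}. We will prove the following conjecture of Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c~\cite{TI1}:

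\begin{thm}\label{conj}
There is a constant $c$ such that every diamond-free even-hole-free graph has tree-independence number at most $c$.
\end{thm}

Something more than even holes must be excluded here, because Sintiari and Trotignon~\cite{ST} constructed $K_4$-free even-hole-free graphs with arbitrarily large treewidth, and hence with arbitrarily large tree-independence number. The closest earlier results are as follows.
\begin{itemize}
\item It was shown in~\cite{TI1} that \ref{conj} holds if pyramids (defined in the next section) are excluded as well.
\item Alecu, Chudnovsky, Hajebi and Spirkl~\cite{TW11} proved that the treewidth of a diamond-free even-hole-free graph is bounded by a function of its clique number. They proved the same with the diamond replaced by any graph obtained from a forest by adding a universal vertex, and so in particular by any book.
\item Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl~\cite{TI4} proved that the tree-independence number of an even-hole-free graph is at most polylogarithmic in its number of vertices.
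\end{itemize}
The second of these does not settle \ref{conj}: Chudnovsky and Trotignon~\cite{CT} found hereditary classes in which treewidth is bounded by a function of the clique number and yet tree-independence number is unbounded. Hajebi and Spirkl~\cite{HS} recently determined which classes defined by finitely many excluded induced subgraphs have bounded tree-independence number, but here infinitely many graphs are excluded.

Our proof works for all books, with a polynomial bound:

\begin{thm}\label{main}
There is a constant $c$ such that for all $t\ge 2$, every $K_{1,1,t}$-free even-hole-free graph has tree-independence number at most $ct^2$.
\end{thm}

It follows that, for books, the treewidth bound of~\cite{TW11} can be made linear in the clique number:

\begin{thm}\label{tw}
With $c$ as in \ref{main}, for all $t\ge 2$ every $K_{1,1,t}$-free even-hole-free graph $G$ has treewidth at most $2ct^2\omega(G)$.
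\end{thm}

These are derived from a theorem about all even-hole-free graphs. For an edge $e$, let $B(e)$ be the set consisting of the two ends of $e$ and all their common neighbours. If $u,v$ are distinct and nonadjacent, a {\em route} from $u$ to $v$ is a path obtained from an induced path between $u,v$ by deleting $u$ and $v$.

\begin{thm}\label{popular}
There exists $\delta>0$ with the following property. Let $u,v$ be distinct nonadjacent vertices of an even-hole-free graph $G$, and let $P$ be a random route from $u$ to $v$, with any distribution. Then there is an edge $e$ of $G$ such that $P$ meets $B(e)$ with probability at least $\delta$.
\end{thm}

We prove \ref{popular} in sections 4 and 5, and deduce the other three results from it in sections 6 and 7.

\section{Definitions, and an outline of the proof}

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$, and let $N[X]=X\cup N(X)$. We do not distinguish between an induced subgraph and its vertex set, or between a vertex and the set containing just that vertex. Two sets $X,Y$ {\em touch} if $X$ meets $N[Y]$. The {\em length} of a path is its number of edges. A route from $u$ to $v$ is ordered starting from the neighbour of $u$, and its subpaths inherit this order; the words ``first'' and ``last'' refer to it. A set $S\subseteq V(G)\setminus\{u,v\}$ {\em separates} $u,v$ if it meets every path between them. If $f$ is a real function on $V(G)$, then $f(X)$ means $\sum_{x\in X}f(x)$.

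Three kinds of graph will be mentioned. In each case the graph has no edges other than those described.
\begin{itemize}
\item A {\em theta} consists of two nonadjacent vertices, its {\em ends}, and three internally disjoint paths joining them.
\item A {\em pyramid} consists of a triangle (its {\em base}), a further vertex $a$ (its {\em apex}), and three paths from $a$ to the three vertices of the base, disjoint apart from $a$, at most one of which has length one.
\item A {\em near-prism} consists of two triangles with at most one common vertex, and three disjoint paths between the triangles. If there is a common vertex, it forms one of the paths.
\end{itemize}
We need two standard facts about parity.

\begin{thm}\label{forbidden}
Every theta and every near-prism has an even hole.
\end{thm}

\begin{thm}\label{touch}
In an even-hole-free graph, any two routes from $u$ to $v$ whose lengths have the same parity touch.
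\end{thm}
For the first, two of the three paths have lengths of the same parity, and their vertices induce an even hole. For the second, two such routes that do not touch would form an even hole with $u$ and $v$.

Our starting point is an idea from Chudnovsky and Seymour's proof~\cite{CS} that even-hole-free graphs have bisimplicial vertices. They find a vertex $a$ with a well-behaved neighbourhood, which they call ``splendid'', and show that a pyramid with apex $a$ then gives a decomposition: apart from one exceptional configuration, the three paths of the pyramid grow into strips that can only communicate through the base or through the neighbours of $a$.

We cannot choose the apex, since we have to work at a given vertex $u$. Instead we choose the graph. We take a bounded number of independent copies of the random route, and look only at their union together with $u$. If there are five of the routes such that the first vertex of each has no neighbour in the other four, then in their union all the neighbours of $u$ have degree two. In that situation the decomposition is very simple (section 4), and if the five routes pairwise touch, it forces one of them to meet $B(e)$ for an edge $e$ determined by the others. If \ref{popular} fails, this is unlikely, by independence.

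So we may assume that the first vertex $x$ of some route has neighbours in many other routes. Then we move the apex to $x$ and repeat, obtaining a path $u\dd x\dd y\dd z$ such that $x,y,z$ all have neighbours in one route. A parity argument shows that this route meets $B(ux)$, $B(xy)$ or $B(yz)$, which is unlikely for the same reason.

If large books are excluded, the sets $B(e)$ have no large stable subsets, and \ref{popular} yields a fractional separator for $u,v$ that gives little weight to each stable set. We round it to a separator, and from these separators we build a tree-decomposition. Linear programming, random paths and the reduction to separating two vertices were all used for even-hole-free graphs in~\cite{TI4}, with logarithmic losses. What is new here is that a bounded number of paths is enough, and that the rounding loses only a factor $O(t)$.

\section{Some earlier results}

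A vertex is {\em bisimplicial} if its neighbours can be covered by two cliques. The main theorem of~\cite{CS} is:

\begin{thm}\label{bisimp}
In every even-hole-free graph with at least one vertex, some vertex is bisimplicial.
\end{thm}

We use it through the following.

\begin{thm}\label{sparse}
Let $G$ be a non-null even-hole-free graph. Then
\begin{itemize}
\item $V(G)$ can be ordered so that each vertex has at most $2\omega(G)-2$ earlier neighbours; and
\item every set $X\subseteq V(G)$ is the union of at most $2\alpha(X)$ cliques.
\end{itemize}
\end{thm}
\Proof
For the first statement, put a bisimplicial vertex last and use induction. For the second, let $v$ be bisimplicial in $G[X]$. Then $X\cap N[v]$ is the union of two cliques, and $\alpha(X\setminus N[v])<\alpha(X)$, so again we can use induction. This proves \ref{sparse}.~\bbox

A {\em weighting} of $G$ is a nonnegative function $\mu$ on $V(G)$ with $\mu(V(G))=1$. A set $X$ is {\em $\mu$-balanced} if $\mu(C)\le 1/2$ for each component $C$ of $G\setminus X$. The next result is due to Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl~\cite{TW15}.

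\begin{thm}\label{dominated}
There is an integer $d\ge 1$ such that for every even-hole-free graph $G$ and every weighting $\mu$ of $G$, there exists $Y\subseteq V(G)$ with $|Y|\le d$ for which $N[Y]$ is $\mu$-balanced.
\end{thm}

A vertex outside a hole $H$ is a {\em hat} for $H$ if it has exactly two neighbours in $H$ and they are adjacent. The following is proved in~\cite{TW11}; we include a proof since it is short.

\begin{thm}\label{onehat}
Let $H$ be a hole in an even-hole-free graph, and let $x,y\notin H$ be adjacent. Suppose that both have neighbours in $H$, but they have no common neighbour in $H$. Then exactly one of $x,y$ is a hat for $H$.
\end{thm}
\Proof
If a vertex outside $H$ has $k\ge 2$ neighbours in $H$ and is not a hat, then these neighbours divide $H$ into $k$ paths, each of odd length, and so $k$ is odd. Thus it suffices to show that $|X|+|Y|$ is odd, where $X,Y$ are the sets of neighbours of $x,y$ in $H$.

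There is no edge between $X$ and $Y$, as there is no hole of length four. Hence $X\cup Y$ divides $H$ into $|X|+|Y|$ induced paths. Those with one end in $X$ and the other in $Y$ have even length, since they form holes with $x$ and $y$; and the number of them is even. The others have odd length. Since $H$ has odd length, $|X|+|Y|$ is odd. This proves \ref{onehat}.~\bbox

\section{The base of a pyramid}

Here is the form of the pyramid decomposition that we need. More general statements appear in~\cite{CS} and~\cite{TW8}, but this one can be proved directly.

\begin{thm}\label{base}
Let $G$ be even-hole-free, and let $a$ be a vertex all of whose neighbours have degree two. Let $H$ be a hole containing $a$, and let $L$ be the path $H\setminus a$. Let $Y$ be a component of $G\setminus N[L]$ that contains a neighbour of $a$. Then there is an edge $e$ of $L$ such that, for every $p\in N(Y)\setminus\{a\}$, the neighbours of $p$ in $H$ are precisely the ends of $e$.
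\end{thm}
\Proof
We show first:
\step{1}{Every $p\in N(Y)\setminus\{a\}$ is a hat for $H$, and is nonadjacent to $a$.}
Since $Y$ is a component of $G\setminus N[L]$, we have $p\in N(L)$. So $p$ has a neighbour in $Y$ and another in $L$, and therefore it is nonadjacent to $a$. It is also nonadjacent to the ends of $L$, since they have degree two. Choose an induced path between $a,p$ with interior in $Y$. If $p$ has only one neighbour $h$ in $L$, then this path and $H$ induce a theta with ends $a,h$. If $p$ has two nonadjacent neighbours in $L$, there is an induced theta with ends $a,p$, formed by this path and the two paths from $a$ to $p$ that follow $H$ in opposite directions until they reach a neighbour of $p$. Both contradict \ref{forbidden}. This proves (1).

\medskip

Suppose that $p,q\in N(Y)\setminus\{a\}$ have different pairs of neighbours in $H$. Choose an induced path $Q$ between $p,q$ with interior in $Y$ (possibly just the edge $pq$). Each internal vertex of $Q$ has two neighbours different from $a$, and so is nonadjacent to $a$; hence it has no neighbour in $H$. By (1), $H\cup Q$ induces a near-prism, contrary to \ref{forbidden}. This proves \ref{base}.~\bbox

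\section{Generic routes}

Throughout this section, $u,v$ are distinct nonadjacent vertices of an even-hole-free graph $G$, and $P_1,\ldots,P_r$ are routes from $u$ to $v$. They need not be disjoint, or even distinct. We write $[r]$ for $\{1,\ldots,r\}$.

We must say what it means for an edge to be determined by some of the routes. For $I\subseteq[r]$ and $k\ge 0$, define sets $M_k(I)$ as follows.
\begin{itemize}
\item $M_0(I)$ consists of $u$ and the ends of the paths $P_i$ $(i\in I)$.
\item A {\em $(k,I)$-segment} is a subpath of some $P_i$ $(i\in I)$, possibly with only one vertex, whose ends belong to $M_k(I)$.
\item $M_{k+1}(I)$ is obtained from $M_k(I)$ by adding, for each ordered pair $(A,A')$ of $(k,I)$-segments that touch, the first and the last vertex of $A$ in $N[A']$.
\end{itemize}
Thus $M_k(I)$ depends only on $G$, $u$ and the routes $P_i$ $(i\in I)$, and it increases with $k$ and with $I$. We call $(P_1,\ldots,P_r)$ {\em generic} if for every $j\in[r]$, and every edge $e$ with both ends in $M_7([r]\setminus\{j\})$, the route $P_j$ is disjoint from $B(e)$.

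The next result is an analogue of a theorem of~\cite{TW8} about internally disjoint paths in graphs of bounded clique number. Being generic takes the place of both these hypotheses.

\begin{thm}\label{sees}
Let $(P_1,\ldots,P_r)$ be generic, let $a\in V(G)$, let $0\le k\le 3$, and let $J,K\subseteq[r]$ be disjoint. For each $j\in J$, let $R_j$ be a subpath of $P_j$, with first vertex $a_j$, such that
\begin{itemize}
\item $R_j$ is a $(k,K\cup\{j\})$-segment; and
\item $a\notin R_j$, and $a_j$ is the unique neighbour of $a$ in $R_j$.
\end{itemize}
Suppose that the paths $R_j$ $(j\in J)$ pairwise touch. For distinct $i,j\in J$, say that $i$ {\em sees} $j$ if $a_i\in N[R_j]$. Then among any five members of $J$, one sees another. Consequently, if $m\ge 1$ is an integer and $|J|\ge 8m$, then some member of $J$ sees at least $m$ others.
\end{thm}
\Proof
The second assertion follows from the first. For if each member of $J$ sees at most $m-1$ others, then the graph on $J$ in which two members are adjacent when one sees the other is $(2m-2)$-degenerate, and so has a stable set of size at least $8m/(2m-1)>4$.

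For the first, suppose that $1,\ldots,5\in J$ and none of them sees another. Let $G'$ be the subgraph induced on $\{a\}\cup R_1\cup\cdots\cup R_5$. Each $R_j$ has at least two vertices, since it touches the others. Hence the neighbours of $a$ in $G'$ are $a_1,\ldots,a_5$, they are distinct, and each has degree two in $G'$. So \ref{base} can be applied to $G'$. For the rest of this proof, neighbourhoods and components are taken in $G'$.

Number $R_2,\ldots,R_5$ so that the first vertex $f$ of $R_1$ in $N[R_2]$ is as late as possible. Then $f\ne a_1$, and so $f\notin R_2$. Let $g$ be the first neighbour of $f$ in $R_2$, and let $L$ be the induced path
$$a_1\dd R_1\dd f\dd g\dd R_2\dd a_2.$$
Adding $a$ to $L$ gives a hole. From the choice of $R_2$, each of $R_3,R_4,R_5$ touches $L$. For $j=3,4,5$, let $p_j$ be the first vertex of $R_j$ in $N[L]$. Then $p_j\ne a_j$, and $p_j$ has a neighbour in the component of $G'\setminus N[L]$ that contains $a_j$. By \ref{base}, $p_j$ has exactly two neighbours in $L$, and they are the ends of an edge $e_j$.

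\step{1}{For $j=3,4,5$, the vertex $p_j$ and both ends of $e_j$ belong to $M_7(K\cup\{1,2,j\})$.}
Let $I=K\cup\{1,2,j\}$. Then $f\in M_{k+1}(I)$ and $g\in M_{k+2}(I)$, so the vertex set of $L$ is the union of two $(k+2,I)$-segments. For one of them, say $A$, the vertex $p_j$ is the first vertex of $R_j$ in $N[A]$; and so $p_j\in M_{k+3}(I)$. Each end of $e_j$ is the first or last vertex in $N[p_j]$ of one of these two segments, and so belongs to $M_{k+4}(I)$. Since $k\le 3$, this proves (1).

\medskip

If $i,j\in\{3,4,5\}$ are distinct, then $p_i\notin B(e_j)$, by (1) and because the routes are generic. Thus $e_3,e_4,e_5$ are distinct, and we may assume that they occur in this order along $L$, starting from $a_1$. Let $e_4=hh'$, where $h$ is the end nearer to $a_1$. Let $L'$ be the induced path
$$a_4\dd R_4\dd p_4\dd h'\dd L\dd a_2.$$
Adding $a$ to $L'$ also gives a hole. The part of $L$ strictly before $h$ contains $a_1$ and an end of $e_3$, and does not touch $L'$; let $Y$ be the component of $G'\setminus N[L']$ that includes it. Now $h\in N(Y)$, and $h$ is adjacent to $p_4$ and $h'$. By \ref{base},
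$$N(Y)\setminus\{a\}\subseteq B(p_4h').$$
By (1), both $p_4$ and $h'$ belong to $M_7(K\cup\{1,2,4\})$, and so $R_3\cup R_5$ is disjoint from $N(Y)$. Since $p_3$ has a neighbour in $Y$, it follows that $p_3\in Y$. Since $R_3\cup R_5$ is connected, it follows that $R_3\cup R_5\subseteq Y$. But $p_5$ has a neighbour in $L'$, a contradiction. This proves \ref{sees}.~\bbox

Now we apply \ref{sees} with three different apexes. The use of many holes through a common three-vertex path, together with \ref{onehat}, is taken from~\cite{TW11}.

\begin{thm}\label{nogeneric}
If $r=10240$ then $(P_1,\ldots,P_r)$ is not generic.
\end{thm}
\Proof
Suppose that it is generic. If $x$ is the first vertex of $P_i$ and $j\ne i$, then $P_j$ is disjoint from $B(ux)$. So $x$ does not belong to $P_j$, and is nonadjacent to the first vertex of $P_j$. Since there is no hole of length four, it follows that the first vertices of two of the routes have no common neighbour in a third.

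\step{1}{We may assume that there exists $J\subseteq[r]\setminus\{1,2\}$ with $|J|=40$ and with the following property. Let $x,w$ be the first vertices of $P_1,P_2$ respectively. For each $j\in J$, both $x$ and $w$ have neighbours in $P_j$, and the first neighbour of $x$ comes before the first neighbour of $w$.}
At least $5120$ of the routes have lengths of the same parity, and they pairwise touch by \ref{touch}. Apply \ref{sees} to them, with $a=u$, $k=0$ and $K=\emptyset$. We deduce that the first vertex of one of them has neighbours in $640$ others. By \ref{sees} again, the first vertex of one of these $640$ has neighbours in $80$ others of them. In each of these $80$ routes, the two vertices have different first neighbours; and in $40$ of them the first neighbours come in the same order. This proves (1).

\medskip

For $j\in J$, let $L_j$ be the initial subpath of $P_j$ that ends at the first neighbour of $w$. Let $Q_j$ be the final subpath of $L_j$ that starts at the last neighbour of $x$ in $L_j$. Then $Q_j$ is a $(2,\{1,2,j\})$-segment, it has at least two vertices, and it contains no neighbour of $u$. There are two holes
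$$H_j=u\dd L_j\dd w\dd u,\qquad H_j'=u\dd x\dd Q_j\dd w\dd u.$$

\step{2}{We may assume that $3\in J$, and that there exists $J'\subseteq J\setminus\{3\}$ with $|J'|=5$ and with the following property. Let $y$ be the first vertex of $Q_3$. For each $j\in J'$, the vertex $y$ is a hat for $H_j$, and its two neighbours in $H_j$ belong to $Q_j$ and are nonadjacent to $x$.}
The paths $Q_j$ $(j\in J)$ are routes from $x$ to $w$. Their lengths have the same parity since the holes $H_j'$ are odd, and so they pairwise touch. By \ref{sees}, with $a=x$, $k=2$ and $K=\{1,2\}$, we may assume that $3\in J$ and that $y\in N[Q_j]$ for five values of $j\in J\setminus\{3\}$. Let $J'$ be the set of these values.

The vertex $y$ is adjacent to $x$, and nonadjacent to $u$ and $w$. Let $j\in J'$. Since $x,y\in M_2(\{1,2,3\})$, the route $P_j$ is disjoint from $B(xy)$. Hence $x,y\notin H_j$, and they have no common neighbour in $H_j$. Now $x$ is not a hat for $H_j$, because it is adjacent to $u$ and to neither neighbour of $u$ in $H_j$. By \ref{onehat}, $y$ is a hat for $H_j$. One of its neighbours belongs to $Q_j$ and is not the first vertex of $Q_j$; and the other is not $w$, so it also belongs to $Q_j$. This proves (2).

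\medskip

For $j\in J'$, let $R_j$ be the final subpath of $Q_j$ that starts at the last neighbour of $y$ in $Q_j$. This is a $(3,\{1,2,3,j\})$-segment, and a route from $y$ to $w$. Since $u\dd x\dd y\dd R_j\dd w\dd u$ is a hole, these five routes have lengths of the same parity, and so they pairwise touch. By \ref{sees}, with $a=y$, $k=3$ and $K=\{1,2,3\}$, we may assume that $4,5\in J'$ and that the first vertex $z$ of $R_4$ belongs to $N[R_5]$.

The vertex $z$ is adjacent to $y$, and nonadjacent to $u$ and $x$. Since $y,z\in M_3(\{1,2,3,4\})$, the route $P_5$ is disjoint from $B(yz)$. Thus $y,z$ belong to neither of $H_5,H_5'$, and have no common neighbour in either; and both have neighbours in $R_5$, which is a part of both holes.

\step{3}{$z$ has a neighbour in $L_5\setminus Q_5$.}
By (2), $y$ is a hat for $H_5$ and has three neighbours in $H_5'$. By \ref{onehat}, $z$ is a hat for $H_5'$ and is not a hat for $H_5$. Since $z$ is nonadjacent to $x$, it has a neighbour in $H_5\setminus H_5'=L_5\setminus Q_5$. This proves (3).

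\medskip

Let $p,q$ be the first and last neighbours of $z$ in the path $L_5\dd w$. By (3), and since $z$ has a neighbour in $R_5$ different from its first vertex, both neighbours of $y$ in $L_5$ lie strictly between $p$ and $q$. Let $H$ be the hole obtained from $H_5$ by replacing the subpath of $L_5\dd w$ between $p,q$ with $p\dd z\dd q$.

Then $x,y\notin H$. The only neighbour of $y$ in $H$ is $z$, so $y$ is not a hat for $H$, and $x,y$ have no common neighbour in $H$. Nor is $x$ a hat for $H$, since it is adjacent to $u$ and to neither neighbour of $u$ in $H$. This contradicts \ref{onehat}, and so proves \ref{nogeneric}.~\bbox

\noindent{\bf Proof of \ref{popular}.}\ \ Let $r=10240$. For any routes $P_1,\ldots,P_r$ and any $I\subseteq[r]$, we have $|M_0(I)|\le 2r+1$. If $|M_k(I)|\le n$, then there are at most $rn^2$ $(k,I)$-segments, and so $|M_{k+1}(I)|\le n+2r^2n^4$. Hence there is an absolute constant $m$ such that always $|M_7(I)|\le m$. Let $\delta=1/(rm^2)$.

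Suppose that for every edge $e$, the probability that $P$ meets $B(e)$ is less than $\delta$. Let $P_1,\ldots,P_r$ be independent copies of $P$. Fix $j\in[r]$, and condition on the routes $P_i$ $(i\ne j)$. This determines $M_7([r]\setminus\{j\})$, and there are at most $m^2$ edges $e$ with both ends in this set. So the probability that $P_j$ meets $B(e)$ for some such $e$ is less than $m^2\delta=1/r$. Summing over $j$, we find that $(P_1,\ldots,P_r)$ is generic with positive probability, contrary to \ref{nogeneric}. This proves \ref{popular}.~\bbox

\section{Separating two vertices}

So far books have played no part. From now on we use that if $t\ge 2$ and $G$ is $K_{1,1,t}$-free, then $\alpha(B(e))\le t-1$ for every edge $e$.

We will round a fractional separator by cutting at a random distance from $u$. This is a standard method, and was applied to separators covered by few cliques by Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue~\cite{KLSSX}. In general it loses an unbounded factor, because vertices with weights of different magnitudes have to be paid for separately. The following lemma removes that loss.

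\begin{thm}\label{scales}
Let $t\ge 2$, and let $G$ be $K_{1,1,t}$-free and even-hole-free. For each $v\in V(G)$ let $g(v)$ be a number of the form $2^j$ with $j\in\mathbb{Z}$, such that adjacent vertices receive different numbers. If $g(X)\le W$ for every stable set $X$, then $g(V(G))\le 6tW$.
\end{thm}
\Proof
We construct a set $A$, initially empty, by examining the vertices in non-increasing order of $g$. If the current vertex is adjacent to both ends of an edge of $G[A]$, we {\em charge} it to one such edge; and otherwise we add it to $A$. At the end $G[A]$ has no triangle. By \ref{sparse}, $A$ can be ordered so that each vertex has at most two earlier neighbours. In particular $G[A]$ is $3$-colourable, and so $g(A)\le 3W$.

For each edge $e$ of $G[A]$, let $m(e)$ be the smaller of the values of $g$ on its ends. By assigning each edge to its later end in the order just mentioned, we see that $\sum_e m(e)\le 2g(A)$. Each vertex charged to $e$ has one of the values $m(e)/2,m(e)/4,\ldots$; and those with any given value form a stable subset of $B(e)$, so there are at most $t-1$ of them. Thus the vertices charged to $e$ have total value at most $(t-1)m(e)$. Consequently
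$$g(V(G))\le g(A)+2(t-1)g(A)\le 6tW.$$
This proves \ref{scales}.~\bbox

\begin{thm}\label{separate}
Let $\delta$ be as in \ref{popular}. Let $t\ge 2$, and let $u,v$ be distinct nonadjacent vertices of a $K_{1,1,t}$-free even-hole-free graph $G$. Then some set $S$ with $\alpha(S)\le 24t^2/\delta$ separates $u,v$.
\end{thm}
\Proof
We may assume that $G$ is connected. Let $W=t/\delta$.
\step{1}{There is a nonnegative function $f$ on $V(G)$, with $f(u)=f(v)=0$, such that $f(P)\ge 1$ for every path $P$ between $u,v$, and $f(X)\le W$ for every stable set $X$.}
By \ref{popular} and the minimax theorem, there is a probability distribution on $E(G)$ such that, if $e$ is chosen from it, then each route from $u$ to $v$ meets $B(e)$ with probability at least $\delta$. For $x\ne u,v$, let $f(x)=\Pr(x\in B(e))/\delta$, and let $f(u)=f(v)=0$. The vertex set of any path $P$ between $u,v$ includes a route, and so $f(P)\ge 1$. If $X$ is stable, then $|X\cap B(e)|\le t-1$ for every $e$, and so $f(X)\le W$. This proves (1).

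\medskip

For each vertex $x$, let $D(x)$ be the minimum of $f(P)$ over all paths $P$ between $u,x$. Thus $D(u)=0$ and $D(v)\ge 1$; and $D(y)\le D(x)+f(y)$ whenever $x,y$ are equal or adjacent. For each real number $\theta$, let
$$S_\theta=\{x\in V(G):D(x)-f(x)<\theta\le D(x)\}.$$
Every $x\in S_\theta$ has $f(x)>0$, so $u,v\notin S_\theta$. If $0<\theta\le 1$, then on any path from $u$ to $v$, the first vertex $x$ with $D(x)\ge\theta$ belongs to $S_\theta$; and so $S_\theta$ separates $u,v$.

For $j\in\mathbb{Z}$, let $V_j$ be the set of vertices $x$ with $2^j\le f(x)<2^{j+1}$, and let $I_j$ be a largest stable subset of $V_j$.

\step{2}{For each $j$, $\ \int_{-\infty}^{\infty}\alpha(S_\theta\cap V_j)\,d\theta\le 2^{j+2}|I_j|$.}
Let $h=2^{j+2}$. If $x\in S_\theta\cap V_j$ and $y\in S_{\theta'}\cap V_j$ are equal or adjacent, then
$$\theta'\le D(y)\le D(x)+f(y)<\theta+f(x)+f(y)<\theta+h.$$
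So for each $\theta$, no two of the sets $S_{\theta+nh}\cap V_j$ $(n\in\mathbb{Z})$ touch, and therefore
$$\sum_{n\in\mathbb{Z}}\alpha(S_{\theta+nh}\cap V_j)\le |I_j|.$$
Integrating over $0\le\theta<h$ proves (2).

\medskip

Let $I$ be the union of the sets $I_j$, and define $g(x)=2^j$ for $x\in I_j$. Since $g(x)\le f(x)$ and each $I_j$ is stable, \ref{scales} applies to $G[I]$, and so $g(I)\le 6tW$. By (2),
$$\int_0^1\alpha(S_\theta)\,d\theta\le\sum_j2^{j+2}|I_j|=4g(I)\le 24tW.$$
Hence $\alpha(S_\theta)\le 24t^2/\delta$ for some $\theta$ with $0<\theta\le 1$. This proves \ref{separate}.~\bbox

\section{Building the tree-decomposition}

It remains to pass from separators for two vertices to balanced separators, and then to a tree-decomposition. For the first step we combine \ref{separate} with \ref{dominated}, following the plan of~\cite{TW15,TI4}. The absence of large books makes this easier, because we can afford to delete $B(e)$ for a few edges $e$.

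\begin{thm}\label{balanced}
There is an integer $c_0\ge 1$ with the following property. Let $t\ge 2$, let $G$ be $K_{1,1,t}$-free and even-hole-free, and let $\mu$ be a weighting of $G$. Then there is a $\mu$-balanced set $X$ with $\alpha(X)\le c_0t^2$.
\end{thm}
\Proof
Let $d$ be as in \ref{dominated}, and let $n=4d^2+2$. Let us say that an induced subgraph $C$ of $G$ is {\em heavy} if it is connected and $\mu(C)>1/2$. Set $U_0=Z_0=\emptyset$, and for $i=1,\ldots,n$ in turn proceed as follows.
\begin{itemize}
\item Choose $Y_i\subseteq V(G)\setminus Z_{i-1}$ with $|Y_i|\le d$, such that every heavy subgraph disjoint from $Z_{i-1}$ meets $N[Y_i]$. (If there is no such heavy subgraph, let $Y_i=\emptyset$. Otherwise, apply \ref{dominated} to $G\setminus Z_{i-1}$, with the restriction of $\mu$ scaled to have total one.)
\item Let $U_i=Y_1\cup\cdots\cup Y_i$, and let $Z_i$ be the union of $U_i$ and the sets $B(e)$ for all edges $e$ of $G[U_i]$.
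\end{itemize}
The sets $Y_1,\ldots,Y_n$ are pairwise disjoint.

\step{1}{$G[U_n]$ has at most $2d^2n$ edges.}
Let $K$ be a nonempty clique of $G[U_n]$, and choose $i$ maximum such that $K$ meets $Y_i$. If $K$ had two vertices in $U_{i-1}$, then $K$ would be a subset of $Z_{i-1}$, which is disjoint from $Y_i$. Thus $|K|\le d+1$. By \ref{sparse}, $G[U_n]$ has at most $2d|U_n|\le 2d^2n$ edges. This proves (1).

\medskip

Since $2d^2n<\binom{n}{2}$, there are distinct $i,j$ such that $Y_i,Y_j$ do not touch. For each $y\in Y_i$ and $y'\in Y_j$, let $S(y,y')$ be a set separating $y,y'$ as in \ref{separate}. Let $X$ be the union of $Z_n$ and all the sets $S(y,y')$. By (1),
$$\alpha(X)\le dn+2d^2nt+24d^2t^2/\delta\le c_0t^2,$$
for a suitable absolute constant $c_0$.

Suppose that some component $C$ of $G\setminus X$ is heavy. Then $C$ meets both $N[Y_i]$ and $N[Y_j]$, and is disjoint from $Y_i\cup Y_j$. So there exist $y\in Y_i$ and $y'\in Y_j$ that both have neighbours in $C$. This is impossible, since $C$ is disjoint from $S(y,y')$. Thus $X$ is $\mu$-balanced. This proves \ref{balanced}.~\bbox

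The second step is a well-known argument (see~\cite{TI1} for a version of it), and we give it for completeness.

\begin{thm}\label{decompose}
Let $k\ge 1$ be an integer. Suppose that for every induced subgraph $G'$ of $G$ and every weighting $\mu$ of $G'$, there is a $\mu$-balanced set $X$ in $G'$ with $\alpha(X)\le k$. Then $G$ has tree-independence number at most $5k$.
\end{thm}
\Proof
We prove by induction on $|V(G)|$ that if $Z\subseteq V(G)$ and $\alpha(Z)\le 4k$, then $G$ has a tree-decomposition in which some bag includes $Z$, and every bag $X_s$ satisfies $\alpha(X_s)\le 5k$. If $\alpha(V(G))\le 5k$, one bag suffices. Otherwise, by adding vertices to $Z$, we may assume that $\alpha(Z)=4k$. Let $I\subseteq Z$ be stable with $|I|=4k$, let $\mu$ be uniform on $I$, and let $X$ be $\mu$-balanced with $\alpha(X)\le k$.

Let $C$ be a component of $G\setminus X$. Since $|I\cap C|\le 2k$ and $|I\cap X|\le k$, at least $k$ vertices of $I$ lie outside $C\cup X$. They have no neighbours in $C$, and so $\alpha(Z\cap C)\le 3k$. Hence the inductive hypothesis applies to $G[C\cup X]$ and the set $(Z\cap C)\cup X$. Take the resulting tree-decompositions for all $C$, and add a new node with bag $Z\cup X$, adjacent in each of them to a node whose bag includes $(Z\cap C)\cup X$. This is a tree-decomposition of $G$, and $\alpha(Z\cup X)\le 5k$. This proves \ref{decompose}.~\bbox

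Together, \ref{balanced} and \ref{decompose} prove \ref{main}, with $c=5c_0$; and \ref{conj} is the case $t=2$. Finally, by \ref{sparse}, each bag of the tree-decomposition given by \ref{main} is the union of at most $2ct^2$ cliques, and \ref{tw} follows.

\end{document}
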